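\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}
\title{The minimal number of boreholes for Newtonian noise cancellation in the Einstein Telescope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The aim of this work is to determine how much drilling is needed to cancel the Newtonian noise (NN) of seismic body waves in the Einstein Telescope (ET). In the homogeneous rock model used for array design, we find the smallest number of straight lines of seismometers that allows arbitrarily strong broadband cancellation at a test mass. It is three if the directions are free, four if the boreholes are vertical, and two if the arm tunnel is also instrumented. With fewer lines the mitigation factor stays bounded, whatever the number and quality of the sensors. For arrays in a plane through the test mass we obtain the bound exactly; at tunnel level it is below 2 for the usual ET parameters. We also give an explicit array with a proved factor above 15 for each mirror from 3 to 10\,Hz. It has 24 lines per detector corner. The best numerical design reports this broadband factor with 50 boreholes, for the same volume, sensor noise and number of channels.
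\end{abstract}

\section{Introduction}

Fluctuations of terrestrial gravity were recognized four decades ago as a limit to ground based gravitational wave detectors \cite{saulson}. This NN cannot be screened, so it has to be estimated from seismic data and subtracted \cite{cella,harms}. The task is hardest underground, where compressional (P) and shear (S) waves pull on the mirror with different signs and must be told apart. The overview of ET and Cosmic Explorer in Ref.~\cite{source} considers a broadband reduction beyond a factor 3 unrealistic, and associates even that factor with tens of borehole sensors per test mass. The recent comparison of ET geometries adopts factors of 2 and 5 \cite{geometry}.

Progress has come from numerical optimization, first for one test mass \cite{bh} and then for the four low frequency mirrors of a corner \cite{bhr,se25}. Strainmeters \cite{fusion} and neural networks \cite{nnnn} have also been studied. The strongest broadband result known to us for a stationary field is that of Ref.~\cite{se26}. It reports a factor above 10 for $f\gtrsim3$\,Hz with 20 vertical boreholes per corner, and above 15 with 50. In both cases there are ten three-axis seismometers per borehole and 100 more in the tunnels. Ref.~\cite{se26} identifies drilling as the dominant cost and leaves directional drilling to future work.

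These studies do not say how many boreholes are really needed. Sections~\ref{sec:vision} and~\ref{sec:limits} answer this question for one test mass, and Section~\ref{sec:depth} gives a finite design. All results are analytical. Separating P and S waves with a small array around the test mass was suggested in Ref.~\cite{harms09}, and separation by finite differences is familiar in seismology \cite{rc}. Our constructions build on these ideas. To our knowledge the minimal counts, the lower bounds and the explicit design are new.

\section{The vision of cancellation along straight lines}\label{sec:vision}

\subsection{Seismic field and residual}

We use the model of Refs.~\cite{harms,bh,se26}. The rock is homogeneous, isotropic and unbounded. The test mass is at the origin, in a spherical cavern whose size and scattering are neglected. Its NN acceleration along the horizontal arm direction $e$ is $(4\pi G\rho_0/3)\,y$, where
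\begin{equation}
y=e\cdot\big(2\xi^P(0)-\xi^S(0)\big)
\end{equation}
and $\xi=\xi^P+\xi^S$ is the seismic displacement. At frequency $f$ the wavenumbers are $k_{P,S}=2\pi f/c_{P,S}$. We put $\gamma=k_P/k_S<1$ and $\lambda_S=2\pi/k_S$.

The field is an isotropic superposition of uncorrelated plane waves, with unit spectral density per axis and a fraction $0<p<1$ in P waves. Each sensor channel adds independent noise of density $\mathrm{SNR}^{-2}$. The \emph{benchmark values} are those of Ref.~\cite{se26}: $p=0.2$, $c_P=6$\,km/s, $c_S=4$\,km/s and $\mathrm{SNR}=15$.

A filter estimates $y$ by $\sum_j w_j\cdot\xi(r_j)$, with complex weights that may depend on $f$. Let $W(k)=\sum_jw_je^{ik\cdot r_j}$. The P waves carry total power $3p$ and each S polarization carries $\frac32(1-p)$. The relative residual is therefore
\begin{align}
R&=\frac{E+\mathrm{SNR}^{-2}\sum_j|w_j|^2}{1+3p},\label{R}\\
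E&=3p\big\langle|n\cdot(W(k_Pn)-2e)|^2\big\rangle+\tfrac32(1-p)\big\langle|n\times(W(k_Sn)+e)|^2\big\rangle,\label{E}
\end{align}
where $\langle\cdot\rangle$ is the average over unit vectors $n$. The Wiener filter minimizes $R$, and the mitigation factor is $M=R^{-1/2}$.

The \emph{floor} $R_\infty(\Lambda)$ of a set $\Lambda$ is the infimum of $R$ over all finite arrays of noiseless three-axis sensors in $\Lambda$. Its definition involves only linear filters, but for Gaussian fields no nonlinear method does better.

\subsection{Layouts with unlimited cancellation}

\begin{theorem}\label{th:suff}
Let a band $0<f_1\le f\le f_2$, a value of SNR and a target $M_0$ be given. Each of the following layouts, suitably placed within any prescribed distance of the test mass, carries a finite array of single-axis sensors with $M>M_0$ on the whole band:
\begin{enumerate}
\item[(a)] any three mutually orthogonal lines through the test mass;
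\item[(b)] the arm tunnel and two vertical boreholes;
\item[(c)] four vertical boreholes.
\end{enumerate}
Moreover, let $K=3/(1-\gamma^2)$. If each line in (a) has one sensor every $h\le\lambda_S/2$, then in the limit of long lines the Wiener residual satisfies
\begin{equation}\label{long}
R\le\frac{10+8K^2}{15(1+3p)\,\mathrm{SNR}^2}\,\frac{h}{\lambda_S}.
\end{equation}
\end{theorem}

\begin{proof}
Let all sensors measure along $e$, so that $W=F(k)\,e$. Cancellation is exact for
\[
F_*(k)=K-1-K|k|^2/k_S^2,
\]
which equals $2$ on $|k|=k_P$ and $-1$ on $|k|=k_S$. It thus suffices to approximate $-|k|^2$ by a sum $L(k)$ of exponentials supported on the layout, and to take $F=K-1+KL/k_S^2$.

In (a) take the lines as coordinate axes. In (b) take $e$ along $x$ and the boreholes at $(x,y)=(0,\pm a)$. In (c) put one borehole through the test mass and three at the vertices $r_j$ of a horizontal equilateral triangle centred on it, with $|r_j|=a$. With $\Delta_i=2\cos(ak_i)-2$, choose respectively
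\[
a^2L=\Delta_x+\Delta_y+\Delta_z,\qquad \Delta_x+\Delta_y+e^{iak_y}\Delta_z,\qquad \tfrac43\sum_{j=1}^3(e^{ik\cdot r_j}-1)+\Delta_z .
\]
In each case $L=-|k|^2+O(a)$ uniformly for bounded $k$. Hence $E\to0$ uniformly on the band as $a\to0$. For fixed $a$ the weights are bounded on the band. Replacing each sensor by $N$ copies then divides the noise term in \eqref{R} by $N$.

For \eqref{long}, write $F_*=\sum_iv(k_i/k_S)$ with $v(t)=(K-1)/3-Kt^2$. Extend $v$ by zero outside $[-1,1]$ to one period of length $\lambda_S/h\ge2$, and expand it as $\sum_mc_me^{imk_Sht}$. Give the weight $c_m$ to the $m$th sensor of each line. On either sphere $k_i/k_S$ is uniformly distributed on a subinterval of $[-1,1]$. So the $L^2$ convergence of the series gives $E\to0$ as the lines grow. By Parseval's identity,
\[
3\sum_mc_m^2=\frac{3h}{\lambda_S}\int_{-1}^1v^2\,dt=\frac{10+8K^2}{15}\,\frac h{\lambda_S}.\qedhere
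\]
\end{proof}

For the benchmark values and $h=35$\,m, Eq.~\eqref{long} gives $M>15.9$ at 10\,Hz and $M>29$ at 3\,Hz. The filters do not depend on $p$. The three finite difference filters approximate $F_*$ uniformly, so they also work for any anisotropic distribution of the waves.

\section{Challenges for arrays with fewer lines}\label{sec:limits}

We now show that no line can be spared in Theorem~\ref{th:suff}. The frequency is fixed. We write $k=(q,k_z)$, $q^\perp=\hat z\times q$ and $\kappa_{P,S}=(k_{P,S}^2-|q|^2)^{1/2}$. A subscript $\parallel$ denotes the part of a vector normal to $\hat z$. The axis $\hat z$ is chosen anew in each proof.

\subsection{Arrays in a plane}

Let $H(a,b)=ab/(a+b)$ and $s(u)=(1-\gamma^2+\gamma^2u^2)^{1/2}$.

\begin{theorem}\label{th:plane}
A plane $\Pi$ through the test mass, with normal $\hat z$, has the floor
\[
R_\infty(\Pi)=\frac{(1-e_z^2)E_\parallel+e_z^2E_\perp}{1+3p},
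\]
where
\begin{align*}
E_\parallel&=\frac92\int_0^1H\Big(3p(1-u^2),\ \tfrac32(1-p)\gamma^2u\,s(u)\Big)du,\\
E_\perp&=9\int_0^1H\Big(3pu^2,\ \tfrac32(1-p)\gamma^4\,\frac{u(1-u^2)}{s(u)}\Big)du .
\end{align*}
For the benchmark values, every array in a plane containing the arm has $M<2$ at every frequency.
\end{theorem}

\begin{proof}
Here $W$ depends only on $q$. Let the subscripts $L$ and $T$ denote components along $q$ and $q^\perp$. On a sphere of radius $k$ we have $\langle\cdot\rangle=\sum_\pm\int d^2q/(4\pi k\kappa)$, with $k_z=\pm\kappa$. The sum over the two signs cancels the cross terms in \eqref{E} and leaves
\[
E=\int_{|q|<k_S}\frac{d^2q}{2\pi}\Big[\beta_T|W_T+e_T|^2+\sum_{i=L,z}\big(\alpha_i|W_i-2e_i|^2+\beta_i|W_i+e_i|^2\big)\Big].
\]
With $b=\frac32(1-p)$, the coefficients are
\[
\alpha_L=\frac{3p|q|^2}{k_P^3\kappa_P},\quad\alpha_z=\frac{3p\kappa_P}{k_P^3},\quad
\beta_L=\frac{b\kappa_S}{k_S^3},\quad\beta_z=\frac{b|q|^2}{k_S^3\kappa_S},\quad\beta_T=\frac b{k_S\kappa_S},
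\]
except that $\alpha_L=\alpha_z=0$ for $|q|>k_P$.

The pointwise minimum of the bracket is $9\sum_ie_i^2H(\alpha_i,\beta_i)$. The minimizer is bounded, and finite sums of exponentials are dense in $L^2$ of any finite measure on the disc. The integral of this minimum is therefore the infimum of $E$. The angular mean of $e_L^2$ is $(1-e_z^2)/2$, and the substitution $u=\kappa_P/k_P$ gives the formula.

For the benchmark values $s\ge\sqrt5/3$, so the integrand of $E_\parallel$ is at least $H(0.6(1-u^2),\,0.397u)$. This function of $u$ is concave, because $H$ is concave and increasing. It vanishes at $0$ and $1$, and exceeds $0.084$, $0.137$ and $0.139$ at $u=\frac14,\frac12,\frac34$. The trapezoidal rule is then a lower bound, giving $E_\parallel>0.405$ and $R_\infty>0.253$.
\end{proof}

Thus seismometers at tunnel level alone stay below a factor 2, however many tunnels are instrumented, as long as the height of the tunnels is neglected.

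\subsection{Two lines}

Two lines need not be coplanar. They may also approach each other and so measure transverse derivatives. The next bound holds uniformly in spite of this.

\begin{theorem}\label{th:two}
For every $D>0$ there is $R_0=R_0(k_SD,\gamma,p)>0$ such that $R_\infty(L_1\cup L_2)\ge R_0$ for all straight lines $L_1,L_2$ passing within distance $D$ of the test mass.
\end{theorem}

For a unit vector $\nu\perp\hat z$ and a real $\rho$, put $X=\nu\cdot\nabla_q-i\rho$. If a vector function $A(q)$ satisfies $XA=0$, then
\begin{equation}\label{X}
X(q^\perp\!\cdot A)=\nu^\perp\!\cdot A,\qquad X^2(q^\perp\!\cdot A)=0 .
\end{equation}

\begin{lemma}
Let $\ell\not\equiv0$ be an affine function of $q$, and let $\zeta,d$ be real and nonzero. On a disc inside $|q|<k_S$, the operator $X^2$ does not annihilate $\ell\sin(\kappa_S\zeta)/\kappa_S$. It annihilates $\ell\sin(\kappa_S\zeta)/\sin(\kappa_Sd)$ only if $|\zeta|=|d|$.
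\end{lemma}

\begin{proof}
Take a line $q_0+t\nu$ through the disc on which $\ell\not\equiv0$. On it, a function annihilated by $X^2$ has the form $(a+bt)e^{i\rho t}$. The two factors multiplying $\ell$ are meromorphic in $\kappa_S^2$, which is a quadratic polynomial in $t$. By analytic continuation, such a factor could have only finitely many zeros and poles. The first factor has infinitely many zeros. The second has infinitely many zeros or poles unless $|\zeta|=|d|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Suppose that $E\to0$ along a sequence of pairs of lines and filters. We omit the sequence index. Choose $\hat z$ normal to both lines and write $L_j=\{z=z_j,\ \nu_j\cdot r=\rho_j\}$ and $d=z_2-z_1$. Along a subsequence $z_j$, $\nu_j$, $\rho_j$ and $e$ converge. Since $\sqrt E$ is a seminorm in $(W,e)$, we may replace $e$ by its limit. The filter has the form
\[
W=A_1(q)e^{ik_zz_1}+A_2(q)e^{ik_zz_2},\qquad X_jA_j=0,\qquad X_j=\nu_j\cdot\nabla_q-i\rho_j .
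\]

Let $Q$ be a small closed disc in $0<|q|<k_P$, on which $q$ is not parallel to the limits of $\nu_1,\nu_2$. By \eqref{E}, the following six quantities tend to zero in $L^2(Q)$:
\begin{align}
&q^\perp\!\cdot(W+e), &&k_z=\pm\kappa_S,\label{SH}\\
&k_z\,q\cdot(W+e)-|q|^2(W_z+e_z), &&k_z=\pm\kappa_S,\label{SV}\\
&q\cdot(W-2e)+k_z(W_z-2e_z), &&k_z=\pm\kappa_P.\label{P}
\end{align}
Limits that involve derivatives are taken in the sense of distributions.

\emph{Case 1: the limit of $d$ is nonzero.} Shrink $Q$ so that $\sin(\kappa_Sd)\ne0$ on it. Solving \eqref{SH} gives $q^\perp\!\cdot A_j\to g_j\,q^\perp\!\cdot e$, where
\[
g_1=-\frac{\sin(\kappa_Sz_2)}{\sin(\kappa_Sd)},\qquad g_2=\frac{\sin(\kappa_Sz_1)}{\sin(\kappa_Sd)} .
\]

Suppose $e_\parallel\ne0$. Then \eqref{X} and the Lemma give $z_1,z_2\in\{0,\pm d\}$ in the limit. As $z_2-z_1=d$, one of them vanishes, say $z_1$. Hence $g_1=-1$ and $g_2=0$. The relation $X_1^2(q^\perp\!\cdot e)=0$ forces $\rho_1=0$, and the first identity in \eqref{X} gives $A_{1\parallel}\to-e_\parallel$ and $A_{2\parallel}\to0$. If instead $e_\parallel=0$, the same identity gives $A_{j\parallel}\to0$. In both cases $W_\parallel\to-e_\parallel$ on both spheres.

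Now \eqref{SV} gives $W_z\to-e_z$ at $k_z=\pm\kappa_S$, so $A_{jz}\to g_je_z$. If $e_\parallel=0$, the Lemma with $\ell=1$ again shows that one $z_j$ vanishes. In all cases, therefore, $W\to-e$ on the P sphere too. Then \eqref{P} tends to $-3k\cdot e\not\equiv0$, a contradiction.

\emph{Case 2: $d\to0$.} Put $\phi=A_1+A_2$ and $\psi=dA_2$, so that
\[
We^{-ik_zz_1}=\phi+\frac{e^{ik_zd}-1}{d}\,\psi ,
\]
where the fraction means $ik_z$ if $d=0$. From $X_jA_j=0$ we get
\begin{equation}\label{rel}
X_2\psi=0,\qquad d\,X_1\phi=(X_1-X_2)\psi .
\end{equation}

Let $\zeta=-\lim z_1$, $C_{P,S}=\cos(\kappa_{P,S}\zeta)$ and $S_{P,S}=\sin(\kappa_{P,S}\zeta)/\kappa_{P,S}$. Set \eqref{SH}--\eqref{P} equal to zero at $d=0$ and separate the parts even and odd in $k_z$. This gives
\begin{align}
q^\perp\!\cdot\phi&=-C_S\,q^\perp\!\cdot e,&
q^\perp\!\cdot\psi&=-S_S\,q^\perp\!\cdot e,\label{s1}\\
q\cdot\phi+i\kappa_P^2\psi_z&=2C_P\,q\cdot e+2i\kappa_P^2S_Pe_z,&
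q\cdot\phi-i|q|^2\psi_z&=-C_S\,q\cdot e+i|q|^2S_Se_z,\label{s2}\\
iq\cdot\psi+\phi_z&=2iS_P\,q\cdot e+2C_Pe_z,&
i\kappa_S^2q\cdot\psi-|q|^2\phi_z&=-i\kappa_S^2S_S\,q\cdot e+|q|^2C_Se_z .\label{s3}
\end{align}
The pairs \eqref{s2} and \eqref{s3} have determinants $-ik_P^2$ and $-ik_S^2$. So the system is uniformly invertible on $Q$ for small $d$, and $\phi,\psi$ converge in $L^2(Q)$ to its solution. By \eqref{rel} the limit satisfies $X_1\psi=X_2\psi=0$.

By \eqref{X}, \eqref{s1} and the Lemma, either $e_\parallel=0$ or $\zeta=0$. In both cases $q^\perp\!\cdot\psi=0$, and \eqref{X} gives $\psi_\parallel=0$. Then \eqref{s3} reduces to $e_z(2C_P+C_S)=0$ on $Q$. The bracket is entire in $|q|^2$ and positive for $|q|>k_S$, so $e_z=0$. Hence $e_\parallel\neq0$ and $\zeta=0$, and the solution is
\[
\phi_\parallel=3(q\cdot e)\,q/k_P^2-e,\qquad\psi_z=-3i\,q\cdot e/k_P^2 .
\]
The equations $X_j\psi_z=0$ now force $\rho_j\to0$ and $\nu_j\cdot e\to0$. Reversing the sign of $(\nu_2,\rho_2)$ if necessary, we may assume that $\nu_1$ and $\nu_2$ have the same limit $\nu\perp e$.

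Since the limit $\psi$ is nonzero, $d\ne0$ eventually. Divide the second relation in \eqref{rel} by $(d^2+|\nu_1-\nu_2|^2+|\rho_1-\rho_2|^2)^{1/2}$ and pass to a subsequence. As $\nu_1-\nu_2$ is normal to $\nu_1+\nu_2$, the limit has the form
\[
\delta\;\nu\cdot\nabla_q\phi=(a\,e\cdot\nabla_q-ib)\psi,\qquad\delta^2+a^2+b^2=1 .
\]
Its $\parallel$ part reads $3\delta(q\cdot e)\nu/k_P^2=0$, so $\delta=0$. Its $z$ part then reads $a-ib\,q\cdot e=0$ on $Q$, so $a=b=0$. This is a contradiction.
\end{proof}

In particular, the arm tunnel and one borehole of any inclination are never enough.

\subsection{Three vertical boreholes}

\begin{theorem}\label{th:three}
For every $D>0$ there is $R_1=R_1(k_SD,\gamma,p)>0$ such that any three vertical lines within distance $D$ of the test mass have a floor of at least $R_1$.
\end{theorem}

\begin{proof}
Let $\hat z$ be vertical and let $r_1,r_2,r_3$ be the distinct horizontal positions, so that $W=\sum_jB_j(k_z)e^{iq\cdot r_j}$. Suppose that $E\to0$ along a sequence. We may assume that the $r_j$ converge.

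\emph{Step 1: the limiting filters.} Group the points according to their limit $r$. Along a subsequence, the span of the exponentials of a group of size $m$ has a basis that converges, locally uniformly, to $e^{iq\cdot r}$ times the first $m$ of the polynomials
\begin{equation}\label{basis}
1,\qquad q_1,\qquad\alpha q_1^2+i\beta q_2,\qquad(\alpha,\beta)\ne(0,0).
\end{equation}
Here $q_1,q_2$ are suitable orthonormal coordinates. For $m=2$ this follows from a divided difference. For $m=3$, put the two most distant points at relative positions $(0,0)$ and $(\epsilon,0)$, and the third at $(t\epsilon,\eta)$ with $0\le t\le1$. Then
\[
e^{it\epsilon q_1+i\eta q_2}-1-t(e^{i\epsilon q_1}-1)=\tfrac12t(1-t)\epsilon^2q_1^2+i\eta q_2+o\big(t(1-t)\epsilon^2+|\eta|\big),
\]
and we divide by $t(1-t)\epsilon^2+|\eta|>0$.

\emph{Step 2: no limiting filter is exact.} Fix $0<k_z<k_P$, which cuts a circle from each sphere. Let $W=\sum_re^{iq\cdot r}P_r(q)$, with the components of $P_r$ in the span of \eqref{basis}. Suppose that, for some $\tau\in\mathbb C$,
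\[
k\times(W+\tau e)=0\ \text{ on the S circle},\qquad k\cdot(W-2\tau e)=0\ \text{ on the P circle}.
\]
We claim that $\tau=0$ and that all $P_r$ vanish.

On a circle, exponentials with distinct $r$ are linearly independent over the polynomials. Indeed, if $\varphi$ is the polar angle and $e^{i\varphi}$ is continued to infinity along a generic complex ray, they all have different exponential growth rates. So each $r$ can be treated separately. Put $\tau_0=\tau$, $\tau_r=0$ for $r\ne0$, and $U=P_r+\tau_re$, with $P_0=0$ if no group tends to the origin. Then
\[
k_zU_\parallel=qU_z\ \text{ on the S circle},\qquad k\cdot U=3\tau_r\,q\cdot e\ \text{ on the P circle}.
\]

In the span of \eqref{basis} there are no harmonics above the second, and no term $\sin2\varphi$. Since $q_1U_z$ has no third harmonic, $U_z$ has no second one. Since neither $q_1U_z$ nor $q_2U_z$ contains $\sin2\varphi$, $U_z$ has no first harmonic either. Hence $U=\mu k$ on the S circle, with $\mu$ constant.

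An element of the span without a second harmonic is affine, and is determined by its values on a circle. Thus $U=\mu(q,k_z)$ for all $q$. On the P circle this gives $\mu k_P^2=3\tau_r\,q\cdot e$, so $\mu=\tau_r=0$. This proves the claim.

\emph{Step 3: conclusion.} By Step 2, the responses of the nine limiting basis filters and the target are linearly independent in $L^2$ of the two circles. By continuity of Gram matrices, the least squares error at this $k_z$ tends to a positive limit. On each sphere $d\Omega=dk_z\,d\varphi/|k|$. Fatou's lemma, applied to the integral over $0<k_z<k_P$, then gives $\liminf E>0$, a contradiction.
\end{proof}

\section{The importance of the available depth}\label{sec:depth}

At ET the surface is at most about 300\,m above the mirrors. Long lines as in \eqref{long} are then unavailable, while very short differences amplify the sensor noise. A good compromise is to use six lines, whose symmetry removes the leading finite difference error. We rely on the design property of the icosahedron \cite{dgs} and on Bessel function averages of the kind introduced in Ref.~\cite{aki}.

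Centre a regular icosahedron on the test mass, with a threefold axis vertical. Let $u_1,\dots,u_6$ be the directions of its six diagonals. Their vertical components are at most $[(5+2\sqrt5)/15]^{1/2}<0.7947$ in modulus. The \emph{shell} of radius $r$ consists of the twelve stations $\pm ru_j$. We install 450 single-axis sensors, all measuring along $e$:
\begin{center}
\begin{tabular}{lccc}
location & sensors per station & total $N$ & band of use\\\hline
cavern & 114 & 114 & all\\
$r=377.5$\,m & 14 & 168 & 3--5\,Hz\\
$r=268$\,m & 7 & 84 & 5--7.07\,Hz\\
$r=189.5$\,m & 7 & 84 & 7.07--10\,Hz
\end{tabular}
\end{center}
All stations have $|z|<300$\,m.

\begin{theorem}\label{th:array}
For the benchmark values, this array has $M>15$ at every frequency from 3 to 10\,Hz.
\end{theorem}

\begin{proof}
Let $\theta=k_Sr$ for the shell in use, and let $j_l$ be the spherical Bessel functions. Estimate $y$ by $c$ times the mean of that shell plus $c_0$ times the mean of the cavern sensors, where
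\[
c=\frac3{j_0(\gamma\theta)-j_0(\theta)},\qquad c_0=-1-c\,j_0(\theta).
\]
The response is $F=c_0+cS$, with $S(k)=\frac16\sum_j\cos(rk\cdot u_j)$. On both spheres $F-F_*=c\,[S-j_0(|k|r)]$.

Distinct diagonals have $|u_i\cdot u_j|=1/\sqrt5$. The Legendre expansion of a plane wave and the addition theorem give, at $|k|r=x$,
\[
V(x):=\big\langle(S-j_0(x))^2\big\rangle=\sum_{l=2,4,\dots}(2l+1)\,j_l(x)^2\,\frac{1+5P_l(1/\sqrt5)}6 .
\]
Here $P_l(1/\sqrt5)=-1/5$ for $l=2,4,8$, and $P_6(1/\sqrt5)=0.328$.

The weights $3(n\cdot e)^2$ and $\frac32|n\times e|^2$ in \eqref{E} differ from 1 by harmonics of degree two. These are orthogonal to every function with icosahedral symmetry. Hence
\[
E=c^2\,[\,pV(\gamma\theta)+(1-p)V(\theta)\,].
\]

For $0\le x\le3$ the power series give $|j_l(x)|\le x^l/(2l+1)!!$ and
\begin{equation}\label{j6}
0.7\,\frac{x^6}{13!!}\le j_6(x)\le\frac{x^6}{13!!}\Big(1-\frac{x^2}{30}+\frac{x^4}{2040}\Big).
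\end{equation}
The $l=6$ term of $V$ is $5.72\,j_6^2$, and the terms with $l\ge10$ add less than $10^{-3}j_6^2$. Also $j_6(\gamma\theta)\le(\gamma^6/0.7)\,j_6(\theta)$. Therefore $E\le4.6\,c^2j_6(\theta)^2$, and \eqref{R} gives
\begin{equation}\label{bound}
360R\le\frac{c^2}N+\frac{c_0^2}{114}+1035\,c^2j_6(\theta)^2 .
\end{equation}

In their bands, the outer shell has $\theta\in[1.778,2.98]$ and the other two have $\theta\in[2.10,2.98]$. On $[1.7,3]$ the denominator of $c$ increases: its derivative is $j_1(\theta)-\gamma j_1(\gamma\theta)$, where $j_1>0.34$ on this interval and $j_1<0.44$ everywhere. As $j_0$ is positive and decreasing there, $c$ and $|c_0|$ decrease, while $j_6$ increases.

On each interval below we can thus evaluate $c$ and $c_0$ at the left end, and $j_6$ from \eqref{j6} at the right end. All computed entries are rounded up.
\begin{center}
\begin{tabular}{cccccc}
$\theta$ & $N\ge$ & $c$ & $|c_0|$ & $10^3j_6$ & bound \eqref{bound}\\\hline
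1.778--1.85 & 168 & 12.97 & 8.14 & 0.265 & 1.595\\
1.85--2.10 & 168 & 12.23 & 7.36 & 0.548 & 1.42\\
2.10--2.25 & 84 & 10.25 & 5.22 & 0.811 & 1.57\\
2.25--2.60 & 84 & 9.40 & 4.26 & 1.823 & 1.52\\
2.60--2.85 & 84 & 8.09 & 2.61 & 3.021 & 1.46\\
2.85--2.98 & 84 & 7.56 & 1.77 & 3.849 & 1.59
\end{tabular}
\end{center}
Every bound is below $1.6$, so $R<1/225$. The Wiener filter does at least as well.
\end{proof}

The four mirrors of a corner lie within 540\,m of its vertex \cite{bhr}. Four copies of the array therefore fit in the volume $|x|,|y|\le1000$\,m, $|z|\le300$\,m of Ref.~\cite{se26}. They use 24 lines, about 18\,km in total, and 1800 channels. The largest array of Ref.~\cite{se26} also has 1800 channels, but needs 50 boreholes as well as the tunnels. Half of our lines are nearly horizontal. If these are drilled outwards from the cavern and counted twice, the number of holes is 36.

The comparison has limits. Our channels are single-axis sensors, whereas Ref.~\cite{se26} uses 600 three-axis instruments. That array also reaches factors above 40 from about 6\,Hz and was tested against position errors, and we claim neither property. Finally, Theorem~\ref{th:array} concerns each mirror separately. The NN of the two input mirrors of a triangle is correlated \cite{bhr}, and we do not claim the factor 15 for their combined signal with this number of sensors. Theorem~\ref{th:suff} does cover that signal, since it makes both errors arbitrarily small.

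\section{Conclusions}

In the standard body wave model, unlimited broadband cancellation at one test mass requires exactly three straight lines, or four vertical boreholes, or two boreholes in addition to the arm tunnel. Eight vertical boreholes and the tunnels thus suffice for a whole ET corner. Beyond that point the limit is set by sensor noise, and no longer by the number of holes. Below these counts, or in a plane through the mirror, better sensors cannot remove the floor. At the usual sensor noise, six lines per mirror give five times the factor considered realistic in Ref.~\cite{source}.

The constants in Theorems~\ref{th:two} and~\ref{th:three} are not explicit, and we have not shown that sharing lines between mirrors cannot lower the count for a corner. As in the array optimizations with which we compare, the free surface, layering and scattering are left out, and the wave speeds are taken as known. The layouts found here are simple enough to be tested directly in models of the candidate sites.

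\end{document}
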